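\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{mthm}[thm]{Main Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}
\numberwithin{equation}{section}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\df}{def}
\newcommand{\dGH}{d_{\mathrm{GH}}}
\newcommand{\dH}{d_{\mathrm{H}}}
\newcommand{\LC}{\mathrm{LC}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\GG}{\cG_0/{\simeq}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ep}{\varepsilon}
\newcommand{\sg}[1]{\langle #1\rangle}

\begin{document}

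\title[Local topology of the compactified GH space]
{Local topology of the natural compactification\\ of the Gromov-Hausdorff space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Nakajima-Shioya compactification of the Gromov-Hausdorff
space is locally simply connected, but fails to be locally $2$-connected on a
dense set. In particular, it is not a Hilbert cube. We also find the optimal
Lipschitz constant of the embedding, and answer the density question of
Nakajima and Shioya for pointed geodesic spaces.
\end{abstract}

\maketitle

\section{Introduction}

The Gromov-Hausdorff (GH) space $\cH$, whose points are the isometry classes of
compact metric spaces, is far from being compact. Nakajima and Shioya \cite{NS}
compactified it by equivalence classes of extended metric spaces, in such a way
that limits agree with ultralimits. Recently, Ishiki \cite{I} proved that $\cH$
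is homeomorphic to the Hilbert space $\ell^2$. The standard compactification of
$\ell^2$ is the Hilbert cube, and it is natural to expect the compactification
of \cite{NS} to be a Hilbert cube too. The corresponding question for Gromov's
compactification of the space of metric measure spaces is
\cite[Question 15.5]{I}. In this paper, we disprove the expectation and
determine the first dimension in which the local topology goes wrong.

We now state the results. Let $(\Pi,\rho)$ be the compactification of
\cite{NS}, whose definition is recalled in Section \ref{sec:prelim}.
By \cite[Main Theorem 1.2]{NS}, it is a compact metric space, and
$\cH\to\Pi$ is a $3$-Lipschitz topological embedding with dense image.

\begin{defn}[Local $k$-connectedness]
A space is \emph{$\LC^k$ at a point} if every neighborhood $U$ of the point
contains a neighborhood $V$ such that all continuous maps $S^i\to V$,
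$0\le i\le k$, are null-homotopic in $U$. It is \emph{$\LC^k$} if this holds at
all points.
\end{defn}

Absolute neighborhood retracts (ANRs), such as the Hilbert cube, are locally
contractible and hence $\LC^k$ for all $k$.

\begin{mthm}\label{mthm:main}
\begin{enumerate}
\item The embedding $\cH\to\Pi$ is $\frac12$-Lipschitz, and the constant
$\frac12$ is optimal.
\item $\Pi$ is contractible and $\LC^1$.
\item The points at which $\Pi$ is not $\LC^2$ are dense in $\Pi$.
In particular, no nonempty open subset of $\Pi$ is an ANR, and $\Pi$ is not
homeomorphic to the Hilbert cube.
\end{enumerate}
\end{mthm}

By (3), the exponent in (2) cannot be improved. Note that (3) concerns only the
topology, so that it cannot be avoided by another choice of the metric $\rho$.

Nakajima and Shioya also constructed a compact metric space $(\GG,\rho_0)$ of
classes of pointed geodesic spaces, and embedded into it the space $\cP\cG_0$
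of pointed proper geodesic spaces \cite[Main Theorem 1.4]{NS}. They asked
whether the image is dense \cite[Question 5.14]{NS}. The answer is yes.

\begin{mthm}\label{mthm:pointed}
\begin{enumerate}
\item Pointed finite metric graphs are dense in $(\GG,\rho_0)$. In particular,
$\GG$ is a compactification of $\cP\cG_0$.
\item $\GG$ is not $\LC^2$. In particular, it is not an ANR and is not
homeomorphic to the Hilbert cube.
\end{enumerate}
\end{mthm}

The proofs go as follows. We first express $\rho$ exactly through the error
with which finite spaces can be mapped without contraction. For the $\LC^1$
property, we represent a point of $\Pi$ by a maximal compact subset of the
Hilbert cube, and show that the loops that could be obstructions become
constant in the limit. To disprove the $\LC^2$ property, we construct convex
polytopes $C_p$ with a symmetry of prime order $p$. A condition on finite subsets
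of bounded size, independent of $p$, prevents us from adding new extreme points
to $C_p$. This isolates the symmetric deformations of $C_p$ and produces a
homomorphism $H_2(U)\to\Z/p\Z$ for a fixed open set $U$. It detects arbitrarily
small $2$-spheres.

Let us indicate what comes from earlier work. Lemma \ref{lem:distance} refines
\cite[Lemma 3.5]{NS}, which rests on the extension argument of
\cite[Lemma 5.4]{S}. For Gromov's compactification \cite{G} of the space of
metric measure spaces, contractibility and local path connectedness were proved
by Kazukawa, Nakajima, and Shioya \cite{KNS}, and our contraction is modeled on
their use of metric transformations. Symmetric objects as a source of
singularities also occur in the work of Ageev and Bogatyi \cite{AB} on the
Banach-Mazur compactum. Section \ref{sec:density} modifies the classical
approximation of compact length spaces by graphs \cite[Section 7.5]{BBI}.

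\section{Preliminaries}\label{sec:prelim}

All spaces are nonempty. An \emph{extended} metric may take the value $\infty$.
A pseudometric space is identified with its metric quotient. We write $\wedge$
and $\vee$ for minimum and maximum. The spaces $X\wedge D$ and $\lambda X$ are
$X$ with the distances $d_X\wedge D$ and $\lambda d_X$, respectively. Closed
balls are denoted by $B(x,r)$. Recall that $2\dGH(X,Y)$ is the infimum of the
distortions of correspondences between $X$ and $Y$ \cite[Theorem 7.3.25]{BBI}.

The following definitions are from \cite{NS}. For extended metric spaces,
$X\precsim Y$ means that each finite family $x_i\in X$ admits points
$y_{i,k}\in Y$ with $\liminf_k d_Y(y_{i,k},y_{j,k})\ge d_X(x_i,x_j)$ for all
$i,j$. If also $Y\precsim X$, we write $X\sim Y$. Let $\cH(N,N)$ be the compact
subset of $\cH$ formed by the spaces with at most $N$ points and diameter at
most $N$. With $\cP_X:=\{A\in\cH\mid A\precsim X\}$, put
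\begin{align*}
\rho_N(X,Y)&:=\dH(\cP_X\cap\cH(N,N),\cP_Y\cap\cH(N,N)),\\
\rho(X,Y)&:=\sum_{N=1}^\infty 2^{-N}\rho_N(X,Y).
\end{align*}
We denote by $\Pi$ the set of $\sim$-classes of extended metric spaces.

These notions have pointed versions, in which all maps and correspondences
respect the base points. For two members of the family $\cG_0$ of pointed
geodesic spaces, put
\[
\rho_0(X,Y):=\int_0^\infty
\rho\bigl((r^{-1}B(x_0,r),x_0),(r^{-1}B(y_0,r),y_0)\bigr)\,re^{-r^2}\,dr,
\]
and write $X\simeq Y$ if $(B(x_0,r),x_0)\sim(B(y_0,r),y_0)$ for all $r>0$.

\begin{thm}[{\cite[Main Theorems 1.2 and 1.4]{NS}}]\label{thm:NS}
The spaces $(\Pi,\rho)$ and $(\GG,\rho_0)$ are compact metric spaces. The
natural maps $\cH\to\Pi$ and $\cP\cG_0\to\GG$ are topological embeddings for
the GH and the pointed GH topology, and the first has dense image.
\end{thm}

\section{A formula for the metric $\rho$}\label{sec:formula}

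In this section, we compute $\rho_N$ and draw the first consequences. Everything
up to Proposition \ref{prop:Lip} holds, with the same proofs, for pointed spaces.

\begin{defn}[Defect]
For a map $f$ from a metric space $S$ to an extended metric space $X$, and for
a finite metric space $A$, set
\[
\df f:=\sup_{s,s'\in S}\bigl(d_S(s,s')-d_X(f(s),f(s'))\bigr),\qquad
\delta(A,X):=\inf_{f:A\to X}\df f.
\]
\end{defn}

The defect is nonnegative and is subadditive under composition. We have
$A\precsim X$ if and only if $\delta(A,X)=0$. If $X\precsim Y$, then
$\delta(\cdot,Y)\le\delta(\cdot,X)$, and the converse holds when $X$ is a
metric space. The definitions also give
\begin{gather}
|\delta(A,X)-\delta(A',X)|\le2\dGH(A,A'),\label{eq:LipA}\\
|\delta(A,X)-\delta(A,Y)|\le2\dGH(X,Y)\quad\text{for bounded }X,Y,\label{eq:LipX}\\
\delta(A,X\wedge D)=\delta(A,X)\vee(\diam A-D),\quad
\delta(A,\lambda X)=\lambda\,\delta(\lambda^{-1}A,X).\label{eq:trunc}
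\end{gather}

\begin{lem}\label{lem:distance}
For $A\in\cH(N,N)$, we have $\dGH(A,\cP_X\cap\cH(N,N))=\frac12\delta(A,X)$.
\end{lem}

\begin{proof}
The inequality $\ge$ follows from \eqref{eq:LipA}. Conversely, let $f:A\to X$
have defect $\ep$. For $a,x\in A$, put
\[
g_a(x):=\min_{y\in A}\bigl(d_A(a,y)+d_X(f(x),f(y))\bigr).
\]
Then $g_a(a)=0$, $d_A(a,x)-\ep\le g_a(x)\le d_A(a,x)$, and
$|g_a(x)-g_a(x')|\le d_X(f(x),f(x'))$. Hence the pseudometric
$e(x,x'):=N\wedge\max_a|g_a(x)-g_a(x')|$ defines a member of
$\cP_X\cap\cH(N,N)$. The two-sided bound on $g_a$ gives $e\le d_A+\ep$, and the
choice $a=x$ gives $e\ge d_A-\ep$. Thus $\dGH(A,(A,e))\le\ep/2$.
\end{proof}

The Hausdorff distance between two sets is the uniform distance between their
distance functions. Therefore
\begin{equation}\label{eq:formula}
\rho_N(X,Y)=\frac12\sup_{A\in\cH(N,N)}|\delta(A,X)-\delta(A,Y)|.
\end{equation}

\begin{cor}\label{cor:basic}
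\begin{enumerate}
\item $\rho(X_j,X)\to0$ if and only if $\delta(A,X_j)\to\delta(A,X)$ for every
finite metric space $A$.
\item If $\rho_N(X,Y)<t/2$ and $S\subset X$ has at most $N$ points, then there
is a map $S\wedge N\to Y$ of defect less than $t$. If $\diam Y+t\le N$, then
$S\wedge N=S$.
\item The sets $U=\{X\mid\rho_N(X,Y)<\ep\}$ form a base of open neighborhoods
of $Y$. They are \emph{order convex}: if $X_1\precsim X\precsim X_2$ and
$X_1,X_2\in U$, then $X\in U$.
\end{enumerate}
\end{cor}

\begin{proof}
For (1), use \eqref{eq:formula}, \eqref{eq:LipA}, the compactness of
$\cH(N,N)$, and $\rho_N\le N$. For (2), take $A=S\wedge N$ in
\eqref{eq:formula}. For (3), note that $\rho_N$ is nondecreasing in $N$ and
that $\delta(A,\cdot)$ reverses the order.
\end{proof}

\begin{prop}\label{prop:Lip}
For compact $X$ and $Y$, we have $\rho(X,Y)\le\frac12\dGH(X,Y)$. Equality holds
if $X$ is a point and $Y$ consists of two points at distance $t\le2$.
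\end{prop}

\begin{proof}
We have $\rho_1=0$, and $\rho_N\le\dGH$ by \eqref{eq:formula} and
\eqref{eq:LipX}. Since $\sum_{N\ge2}2^{-N}=\frac12$, the inequality follows. In
the example, taking $A=Y$ gives $\rho_N(X,Y)\ge t/2=\dGH(X,Y)$ for $N\ge2$.
\end{proof}

\begin{prop}\label{prop:contract}
The map $\Pi\times[0,\infty]\ni(X,D)\mapsto X\wedge D\in\Pi$ is continuous, and
$X\wedge D\to X$ uniformly in $X$ as $D\to\infty$. In particular, $\Pi$ is
contractible. Scaling by $\lambda>0$ is a homeomorphism of $\Pi$.
\end{prop}

\begin{proof}
This follows from \eqref{eq:trunc} and Corollary \ref{cor:basic}(1). For the
uniformity, note that $\rho_N(X,X\wedge D)=0$ when $N\le D$.
\end{proof}

\begin{lem}\label{lem:rho0}
A sequence $(X_j,x_j)$ in $\cG_0$ $\rho_0$-converges to $(X,x_0)\in\cG_0$ if and
only if $\delta(A,B(x_j,r))\to\delta(A,B(x_0,r))$ for all pointed finite $A$ and
all $r>0$. It suffices to check this for a dense set of radii. Moreover, for
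each $r$ the map $\GG\ni(X,x_0)\mapsto B(x_0,r)\in\Pi$ is continuous.
\end{lem}

\begin{proof}
Moving points toward the base point along geodesics shows that
$\delta(A,B(x_0,r))$ is $2$-Lipschitz in $r$. So the set of radii at which the
convergence holds for all $A$ is closed. By Corollary \ref{cor:basic}(1) and
\eqref{eq:trunc}, it is the set where the integrand defining $\rho_0(X_j,X)$
tends to $0$. Dominated convergence gives one implication. The other holds
because each subsequence of an $L^1$-null sequence has a further subsequence
tending to $0$ almost everywhere.

Finally, pointed $\rho$-convergence implies unpointed $\rho$-convergence.
Indeed, given an unpointed $A$ and a map $f$ defined on $A$, apply the pointed
Corollary \ref{cor:basic}(2) to the union of $f(A)$ and the base point, with
$N>\#A+\diam A$.
\end{proof}

\section{Local simple connectivity}\label{sec:LC1}

In this section, we prove that $\Pi$ is $\LC^1$. Put
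$\Pi_D:=\{X\in\Pi\mid\diam X\le D\}$. By Proposition \ref{prop:contract},
$\Pi_D$ is compact and $\cH\cap\Pi_D$ is dense in it. We first work in $\Pi_1$.

Let $I:=[0,1]$, and let $Q:=I^{\mathbb N}$ have the product topology and a fixed
compatible metric. For a compact metric space $M$, let $\cC(M)$ be the compact
space of its nonempty closed subsets with the Hausdorff metric. When a subset
of $I^n$ or $Q$ is regarded as a point of $\Pi_1$, or when we speak of
$1$-Lipschitz maps into $I^n$ or $Q$, we always use the \emph{supremum} metric.
For $K\in\cC(Q)$, let $K_n\subset I^n$ be its projection to the first $n$
coordinates. Then $\delta(A,K_n)$ decreases to $\delta(A,K)$, so $K_n\to K$ in
$\Pi_1$. The same conventions apply to $T\in\cC(Q\times Q)$, with
$T_n\subset I^n\times I^n$.

\begin{lem}\label{lem:lsc}
If $K^j\to K$ in $\cC(Q)$ or $\cC(Q\times Q)$, $K^j\precsim Z_j$, and
$Z_j\to Y$ in $\Pi_1$, then $K\precsim Y$.
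\end{lem}

\begin{proof}
We have $\delta(A,Y)=\lim_j\delta(A,Z_j)\le\lim_j\delta(A,K^j_n)=\delta(A,K_n)$.
Let $n\to\infty$.
\end{proof}

\begin{lem}\label{lem:max}
For each $Y\in\Pi_1$ there is $K\in\cC(Q)$ with $K\sim Y$ and with the following
property. For every $\kappa>0$, each compact space $Z\in\Pi_1$ sufficiently
close to $Y$ admits a $1$-Lipschitz map $\varphi:Z\to Q$ with
$\dH(\varphi(Z),K)<\kappa$ in $\cC(Q)$.
\end{lem}

\begin{proof}
Taking nearly optimal maps from a countable dense family of finite spaces, we
find a countable subspace $\{y_i\}\subset Y$ equivalent to $Y$. The map
$y\mapsto(d_Y(y,y_i))_i$ embeds it isometrically in $Q$. Let $K^0$ be the closure
of the image. Each $K^0_n$ is the closure of a $1$-Lipschitz image of $\{y_i\}$,
so $K^0\sim Y$. By Lemma \ref{lem:lsc}, the family
$\{K\in\cC(Q)\mid K^0\subset K,\ K\precsim Y\}$ is closed. It contains the
closure of the union of any chain in it, and thus has a member $K$ that is
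maximal under inclusion.

Let compact spaces $Z_j\in\Pi_1$ converge to $Y$. For each finite $A\subset K$
we have $\delta(A,Z_j)\to0$. Hence there are finite sets $A_j\subset K$
converging to $K$ in $\cC(Q)$ and maps $f_j:A_j\to Z_j$ with $\df f_j\to0$. Put
\[
\varphi_j(z)_i:=1\wedge\min_{a\in A_j}\bigl(a_i+d_{Z_j}(z,f_j(a))\bigr).
\]
Then $\varphi_j$ is $1$-Lipschitz and
$\|\varphi_j(f_j(a))-a\|_\infty\le\df f_j$. Every limit point $L$ of
$\{\varphi_j(Z_j)\}$ in $\cC(Q)$ therefore contains $K$. Also $L\precsim Y$ by
Lemma \ref{lem:lsc}, so $L=K$ by maximality. Thus $\varphi_j(Z_j)\to K$. As the
sequence $Z_j$ was arbitrary, the lemma follows.
\end{proof}

\begin{defn}[Segment and polygon]
A pseudometric $e\le1$ on a set $S$ defines a point $[e]\in\Pi_1$. For two such
pseudometrics on $S$, the \emph{segment} $\sg{e,e'}$ is the path
$t\mapsto[(1-t)e+te']$, which is continuous by \eqref{eq:LipX}.
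A \emph{polygon} is a finite concatenation of segments between totally bounded
pseudometrics, where the set $S$ may vary from one segment to the next.
\end{defn}

Polygons lie in $\cH$. A segment does not change if we pull back both
pseudometrics by a map whose image is dense for $e\vee e'$. If $U$ is order
convex, $e_0\le e_1\le e_2$, and $[e_0],[e_2]\in U$, then all convex combinations
of the $e_i$ define points of $U$. Hence
\begin{equation}\label{eq:triangle}
\sg{e_0,e_2}\approx\sg{e_0,e_1}\sg{e_1,e_2},
\end{equation}
where $\approx$ means homotopy in $U$ with fixed endpoints.

\begin{lem}\label{lem:polygon}
Every neighborhood $U$ of a point $Y$ in $\Pi_1$ contains a neighborhood $V$ of
$Y$ such that
\begin{enumerate}
\item any two points of $V\cap\cH$ are joined by a polygon in $U$;
\item every closed polygon in $V$ is null-homotopic in $U$.
\end{enumerate}
\end{lem}

\begin{proof}
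We may assume that $U$ is open and order convex. Take $K$ from Lemma
\ref{lem:max}. Fix $n$ with $K_n\in U$, and $\eta>0$ such that $U$ contains all
compact spaces in $\Pi_1$ within GH distance $\eta$ of $K_n$. Let $\cB$ be the
open $\eta$-ball about $K_n$ in $\cC(I^n)$.

For $L\in\cB$, let $R$ be the correspondence of all $(x,y)\in L\times K_n$ with
$\|x-y\|_\infty\le\dH(L,K_n)$. The sets $\{(1-t)x+ty\mid(x,y)\in R\}$ join $L$ to
$K_n$ in $\cB$. A loop $\gamma$ in $\cB$ is contracted in $\cB$ by
$\gamma_s(\theta):=\bigcup_{|\theta'-\theta|\le s}\gamma(\theta')$. So $\cB$ is
simply connected.

Let $Z$ be a compact space close to $Y$. Lemma \ref{lem:max} gives a
$1$-Lipschitz map $\varphi:Z\to Q$ with $L:=\varphi(Z)_n\in\cB$. Let
$\sigma(Z,\varphi)$ be the segment from $d_Z$ to the pull-back of the metric of
$L$. It lies in $U$ by order convexity. The segment from $L$ to $K_n$ defined on
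the set $R$ lies in $U$ by the choice of $\eta$. This proves (1).

To prove (2), let $\cD$ be the open set of those $T\in\cC(I^n\times I^n)$ that
belong to $U$ and whose two projections to $I^n$ belong to $\cB$. Let $e',e''$
be the pull-backs to $T$ of the metric of $I^n$ by these projections. The path
\[
\omega(T):=\sg{e',e'\vee e''}\sg{e'\vee e'',e''}
\]
lies in $U$. Joining its ends to $K_n$ by paths in $\cB$, we get a well-defined
element $\ell(T)\in\pi_1(U,K_n)$. The path $\omega(T)$ depends continuously on
$T$, and $\cD$ is locally path connected by the interpolation used above.
Hence $\ell$ is locally constant on $\cD$.

Suppose that a set is mapped to $T$ with dense image, and pull back $e',e''$ to
it. If $E$ is a pseudometric on this set with $E\ge e'\vee e''$ and $[E]\in U$,
then two applications of \eqref{eq:triangle} give
\begin{equation}\label{eq:roof}
\omega(T)\approx\sg{e',E}\sg{E,e''}.
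\end{equation}

\emph{Claim. If $T\in\cC(Q\times Q)$ satisfies $T\precsim Y$ and both
projections of $T$ equal $K$, then $T_n\in\cD$ and $\ell(T_n)=1$.}

Indeed, $K_n\precsim T_n\precsim Y$ gives $T_n\in\cD$. Let $E',E''$ be the two
pull-backs to $T$ of the metric of $K$, and put $E:=E'\vee E''$. By
\eqref{eq:roof} and \eqref{eq:triangle},
\[
\omega(T_n)\approx\sg{e',E'}\sg{E',E}\sg{E,E''}\sg{E'',e''}.
\]
Since $[E']=[E'']=[E]=Y$, the two middle segments are constant paths in $\Pi_1$.
The outer segments are inverse to each other, because up to orientation both
are pull-backs of one segment on the set $K$. The claim follows.

Now suppose that (2) fails. Then there are closed polygons $\gamma_j$ that
shrink to $Y$ and are not null-homotopic in $U$. Subdivide $\gamma_j$ so that
each edge $\sg{d',d''}$ satisfies $|d'-d''|\le1/j$. For large $j$, all convex
combinations of $d'$, $d''$, and $E:=d'\vee d''$ lie in $U$, and the points $[E]$
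tend to $Y$ uniformly. By Lemma \ref{lem:max}, we choose at each vertex a compact
representative $Z$ and a $1$-Lipschitz map $\varphi_Z:Z\to Q$, so that
$\varphi_Z(Z)\to K$ uniformly as $j\to\infty$.

Consider an edge $\sg{d',d''}$ on a set $S$, with ends $Z'$ and $Z''$. Identify
$Z'$ and $Z''$ with the completions of $(S,d')$ and $(S,d'')$, and let $T$ be the
closure of $(\varphi_{Z'},\varphi_{Z''})(S)$ in $Q\times Q$. Then
$T\precsim[E]$, and the projections of $T$ are $\varphi_{Z'}(Z')$ and
$\varphi_{Z''}(Z'')$. So $T_n\in\cD$ for large $j$. Since $e'\le d'\le E$ and
$e''\le d''\le E$ on $S$, formulas \eqref{eq:triangle} and \eqref{eq:roof} give
\[
\sigma(Z',\varphi_{Z'})^{-1}\,\sg{d',d''}\,\sigma(Z'',\varphi_{Z''})
\approx\sg{e',E}\sg{E,e''}\approx\omega(T_n).
\]
Thus $\gamma_j$ is freely homotopic in $U$ to the product of the $\ell(T_n)$
over its edges. Some edge therefore has a set $T^j$ with $\ell(T^j_n)\ne1$.
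A subsequence of $\{T^j\}$ converges to a set $T$, which satisfies the
hypotheses of the claim by Lemma \ref{lem:lsc}. This contradicts the local
constancy of $\ell$.
\end{proof}

\begin{thm}\label{thm:LC1}
$\Pi$ is $\LC^1$.
\end{thm}

\begin{proof}
Since $\Pi_1$ is compact, Lemma \ref{lem:polygon} holds uniformly. That is,
pairs of points of $\cH\cap\Pi_1$ whose distances tend to $0$ are joined by
polygons whose diameters tend to $0$, and closed polygons whose diameters tend
to $0$ eventually bound singular discs whose diameters tend to $0$. An infinite
concatenation of polygons joins any point of $\Pi_1$ to nearby points of
$\cH\cap\Pi_1$ by small paths. Hence $\Pi_1$ is $\LC^0$.

Let $U,V$ be as in Lemma \ref{lem:polygon}, with $V$ open, and let $\gamma$ be a
loop in $V$. Approximate the values of $\gamma$ at the $2^k$-th roots of unity by
compact spaces, and join consecutive ones by small polygons. We get closed
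polygons $\gamma_k$ converging uniformly to $\gamma$. Next join $\gamma_k$ to
$\gamma_{k+1}$ by small polygons at the $2^k$-th roots of unity, and fill the
resulting $2^k$ closed polygons by small discs. For large $k$, this gives
homotopies from $\gamma_k$ to $\gamma_{k+1}$ that converge uniformly to
$\gamma$. Their concatenation is a homotopy in $V$ from some $\gamma_k$ to
$\gamma$. So $\gamma$ is null-homotopic in $U$.

Thus $\Pi_1$ is $\LC^1$, and by scaling so is every $\Pi_D$ with $0<D<\infty$.
By Proposition \ref{prop:contract}, $\Pi$ deformation retracts onto $\Pi_D$ with
tracks that are uniformly small for large $D$. Hence $\Pi$ is $\LC^1$.
\end{proof}

\section{Examples of essential spheres}\label{sec:examples}

In this section, we construct arbitrarily small $2$-spheres that are not
null-homologous in a fixed open subset of $\Pi$.

Let $p\ge5$ be a prime, $n:=3p$, and $h:=(n-1)/2$. On the cycle
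$Y=Y_p:=\Z/2n\Z$, write $|x-y|\in\{0,\dots,n\}$ for the cyclic distance, and put
$y^*:=y+n$. Define a symmetric function $d$ by $d(y,y):=0$ and
\begin{align*}
d(y,y+1)&:=8+r &&\text{if } y\equiv r \pmod 3,\ r\in\{0,1,2\},\\
d(x,y)&:=11 &&\text{if } 2\le|x-y|\le h,\\
d(x,y)&:=24-d(x,y^*) &&\text{if } |x-y|>h.
\end{align*}
Then $d(x,y)+d(x,y^*)=24$ for all $x,y$. If $x\ne y,y^*$, then $d(x,y)$ is an
integer in $[8,16]$ other than $12$. These two facts show that $d$ is a metric.
Two points are adjacent on the cycle exactly when their distance is $8$, $9$, or
$10$. A reflection reverses the cyclic order of these three values, so the
isometry group of $Y$ is generated by $g:y\mapsto y+3$. It acts on $Y/{*}$
through a cyclic group $G$ of order $p$.

\begin{lem}\label{lem:Y}
\begin{enumerate}
\item If $S=S^*\subset Y$, then every map $S\to Y$ of defect less than $1$ is an
isometric embedding that commutes with $*$.
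\item If $i,i'\in Y$ are adjacent, then exactly one point of $Y$ has distance
greater than $11$ from both $i'$ and $i^*$. Both distances are at least $13$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Distances are integers, so the map does not decrease them. Hence it commutes
with $*$, and $d(x,y)+d(x,y^*)=24$ forces it to preserve distances.

(2) The conditions on $y$ are $|y-i'|>h$ and $|y-i|\le h$. For $i'=i\pm1$, the
only solution is $y=i\mp h$.
\end{proof}

For $y\in Y$, define $s_y\in\R^Y$ by $s_y(x):=12-d(x,y)$. A \emph{weight} is a
function $w:Y\to[0,1]$ with $w(y^*)=w(y)$. Let $C_p(w)$ be the convex hull of
\[
o:=(0,12)\quad\text{and}\quad(w\,s_y,0),\ y\in Y,
\]
in $(\R^Y\times\R,\|\cdot\|_\infty)$. It is a compact geodesic space with base
point $o$. Put $C_p:=C_p(1)$, and embed $Y$ isometrically in $C_p$ by
$y\mapsto(s_y,0)$. We have $\diam C_p=24$. Multiplication by $w$ is a
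$1$-Lipschitz surjection $C_p\to C_p(w)$, and $C_p(w\circ g^{-1})$ is isometric to
$C_p(w)$. The whole face opposite to $o$ is at distance $12$ from $o$. Hence, as
pointed spaces,
\begin{equation}\label{eq:balls}
B(o,r)\subset C_p(w)\ \text{ is isometric to }\ (1\wedge(r/12))\,C_p(w).
\end{equation}

\begin{lem}\label{lem:C}
If $v,v'\in C_p$ and $\|v-v'\|_\infty\ge24-\tau$ with $0\le\tau<1$, then $v$ and
$v'$ are within $3\tau$ of $y$ and $y^*$, respectively, for some $y\in Y$.
\end{lem}

\begin{proof}
Points of $C_p$ satisfy $v(x^*)=-v(x)$, and their last coordinates differ by at
most $12$. So there is $y$ with $v(y)-v'(y)\ge24-\tau$, whence
$v(y),v'(y^*)\ge12-\tau$. The $y$-coordinate of the point $y$ is $12$, and that
of each other generating point is at most $4$. Thus $y$ has coefficient at least
$1-\tau/8$ in a convex combination representing $v$, and
$\|v-y\|_\infty\le3\tau$. The argument for $v'$ is the same.
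\end{proof}

By Theorem \ref{thm:NS}, there is an infinite set $P$ of primes along which
$(C_p,o)$ $\rho_0$-converges to some $X_\infty\in\GG$. Let $b:\GG\to\Pi$ be the
continuous map taking the ball of radius $12$ (Lemma \ref{lem:rho0}), and put
$C_\infty:=b(X_\infty)$. Note that $b(C_p(w),o)=C_p(w)$. Set
\[
\eta:=\frac1{100},\qquad\ep:=\frac{\eta}{20},\qquad
U:=\{X\in\Pi\mid\rho_{25}(X,C_\infty)<\ep/4\}.
\]
After discarding finitely many primes, $C_p\in U$ for all $p\in P$.

For the next three lemmas, we fix $p\in P$. Every $X\in U$ satisfies
$\rho_{25}(X,C_p)<\ep/2$, and in particular $\diam X\le24+\ep$. For
$\ep\le\tau\le\eta$, put
\[
E_\tau(X):=\{z\in X\mid d_X(z,z')>24-\tau\text{ for some }z'\in X\}.
\]
Given at most six points of $E_\tau(X)$, adjoin a partner $z'$ for each, and map
these points to $C_p$ with defect less than $\ep$ by Corollary
\ref{cor:basic}(2). By Lemma \ref{lem:C}, the images are within $6\tau$ of $Y$.
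This shows that
\begin{equation}\label{eq:six}
\text{any at most six points of $E_\tau(X)$ map to $Y$ with defect $\le13\tau$.}
\end{equation}
Consider the open set $O:=\{X\in U\mid\delta(Y,X)<\eta\}$. A \emph{chart} of
$X\in O$ is a surjection $c:E_\eta(X)\to Y$ of distortion at most $2/5$. The next
lemma is the key rigidity statement.

\begin{lem}\label{lem:chart}
Every $X\in O$ has a chart.
\end{lem}

\begin{proof}
Take $f:Y\to X$ with $\df f<\eta$. Then $f(Y)\subset E_\eta(X)$. Below, $\psi$
denotes a map given by \eqref{eq:six} with $\tau=\eta$. If $S=S^*$ and $\psi$ is
defined on $f(S)$, then $\psi\circ f$ is isometric on $S$ by Lemma
\ref{lem:Y}(1). With $S=\{x,x^*,y,y^*\}$, we get
\begin{equation}\label{eq:f}
|d_X(f(x),f(y))-d(x,y)|\le13\eta.
\end{equation}

Let $z\in E_\eta(X)$ and $i\in Y$. Apply \eqref{eq:six} to $z,f(i),f(i^*)$. Each
point of $Y$ is within $11$ of one point of any antipodal pair. So one of
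$d_X(z,f(i))$ and $d_X(z,f(i^*))$ is at most $11+13\eta<12$. Their sum exceeds
$24-\eta$, so the other is greater than $12$. Going around the cycle, we find $i$
with $d_X(z,f(i))<12<d_X(z,f(i+1))$. Then also $d_X(z,f(i^*))>12$.

Let $y$ be the point given by Lemma \ref{lem:Y}(2) for $i$ and $i'=i+1$. Like
$z$, the point $f(y)$ has distance greater than $12$ from $f(i')$ and $f(i^*)$.
Apply \eqref{eq:six} to
\[
z,\quad f(y),\quad f(i),\quad f(i^*),\quad f(i'),\quad f(i'^*).
\]
The points $\psi f(i)$ and $\psi f(i')$ are adjacent. Both $\psi(z)$ and
$\psi f(y)$ have distance greater than $11$ from $\psi f(i')$ and from
$\psi f(i^*)=(\psi f(i))^*$. By Lemma \ref{lem:Y}(2) they coincide, so
$d_X(z,f(y))\le13\eta$. By \eqref{eq:f}, this inequality determines $y$, and
$z\mapsto y$ is a surjection of distortion at most $39\eta<2/5$.
\end{proof}

For a chart $c$ of $X$, define a function on $Y/{*}$ by
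\[
u_c(y):=\sup\{d_X(z,z')\mid c(z)=y,\ c(z')=y^*\}.
\]
If $d_X(z,z')>24-\eta$, then $c(z')=c(z)^*$. Hence $u_c>24-\eta$.

\begin{lem}\label{lem:u}
The $G$-orbit of $u_c$ defines a continuous map $u:O\to\R^{Y/*}/G$. The set $F$
of those $X\in O$ for which $u_c$ is $G$-invariant is closed in $U$.
\end{lem}

\begin{proof}
Let $c,c'$ be charts of $X,X'\in O$. Suppose that $\rho_{6p}(X,X')<t/2$, where
$0<4t<\min u_c-(24-\eta)$. Choose a section $f$ of $c$ with
$d_X(f(y),f(y^*))>u_c(y)-t$ for all $y$. There is a map $\varphi:f(Y)\to X'$ of
defect less than $t$, and its image lies in $E_\eta(X')$. The map
$\sigma:=c'\circ\varphi\circ f$ has defect less than $1$, so it is an isometry of
$Y$. We obtain
\[
u_{c'}(\sigma(y))\ge u_c(y)-2t\qquad\text{for all }y.
\]
In particular, $\min u_{c'}-(24-\eta)>2t$, which allows us to repeat the argument
with $X$ and $X'$ exchanged. Summing over the $6p$ points of $Y$ then gives
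$\sum u_{c'}\le\sum u_c+12pt$. Together with the displayed inequality, this
yields $\|u_{c'}\circ\sigma-u_c\|_\infty\le24pt$. Hence $u$ is independent of the
chart and of the representative, and is continuous. In particular, $F$ is closed
in $O$.

Let $X\in F$, and put $S:=\{0,1,2,0^*,1^*,2^*\}\subset Y$. Since
$\rho_{25}(X,C_p)<\ep/2$, there is $j:S\to X$ with $\df j<\ep$. By Lemma
\ref{lem:Y}(1), $c\circ j$ sends $0,1,2$ to three consecutive points, and
$u_c>24-\ep$ at these points. As $u_c(y)$ depends only on $y$ modulo $3$, we have
$u_c>24-\ep$ everywhere. So $c$ has a section $f$ with
$d_X(f(y),f(y^*))>24-\ep$ for all $y$. Applying \eqref{eq:six} with $\tau=\ep$
and Lemma \ref{lem:Y}(1) to $\{x,x^*,y,y^*\}$, we get
$d_X(f(x^*),f(y))\le d(x^*,y)+13\ep$. The triangle inequality gives
\[
d_X(f(x),f(y))\ge24-\ep-d(x^*,y)-13\ep=d(x,y)-14\ep.
\]
Thus $F$ lies in $\{X\in U\mid\delta(Y,X)\le14\ep\}$. This set is closed in $U$
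and is contained in $O$, because $14\ep<\eta$. Hence $F$ is closed in $U$.
\end{proof}

Since $p$ is prime, $G$ acts freely on the non-invariant vectors of $\R^{Y/*}$.
Pulling back the resulting covering by $u$, we get a principal $G$-covering of
$O\setminus F$. Its monodromy and excision define a homomorphism on integral
singular homology,
\[
\Phi_p:H_2(U)\to H_2(U,U\setminus F)\cong H_2(O,O\setminus F)
\xrightarrow{\ \partial\ }H_1(O\setminus F)\to G.
\]

\begin{lem}\label{lem:weights}
\begin{enumerate}
\item Suppose that $C_p(w)\in U$. Then $C_p(w)\in O$ if and only if
$\min w>1-\eta/24$. In that case, $u(C_p(w))$ is the orbit of $24w$.
\item If $5\le q<p$ is a prime, then no $C_q(w)$ belongs to $O$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $q\le p$, and let $f:Y_p\to C_q(w)$ have defect less than $\eta$. Lift $f$ to
$C_q$, which does not increase the defect. By Lemma \ref{lem:C}, the lift is
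within $3\eta$ of a map $Y_p\to Y_q$ of defect at most $7\eta$. This map is
injective, which proves (2). If $q=p$, it is an isometry.

If $v,v'\in C_p$ are within $3\eta$ of $y,y^*$, then their coordinates other than
$y,y^*$ differ by less than $9$. So their images in $C_p(w)$ are at distance at
most $24w(y)\vee9$. By the first paragraph, $C_p(w)\in O$ therefore implies
$24w(y)>24-\eta$ for all $y$.

Conversely, assume $\min w>1-\eta/24$. Then $C_p\to C_p(w)$ is a bijection of
distortion less than $\eta$, so $C_p(w)\in O$. By Lemma \ref{lem:C}, taking the
nearest point of $Y$ in $C_p$ defines a chart $c$. The bound $24w(y)$ above is
attained at $v=y$, $v'=y^*$. Hence $u_c=24w$.
\end{proof}

\begin{thm}\label{thm:spheres}
There are continuous maps $\Sigma_k:S^2\to\GG$ converging uniformly to $X_\infty$
such that, for all large $k$, the map $b\circ\Sigma_k$ represents a nonzero
element of $H_2(U)$. Consequently, $\GG$ is not $\LC^2$ at $X_\infty$, and $\Pi$
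is not $\LC^2$ at $C_\infty$.
\end{thm}

\begin{proof}
Let $A_1,A_2,\dots$ be a dense sequence of pointed finite metric spaces, and fix
$k$. For $p\in P$ and $i\le k$, choose a pointed map $A_i\to C_p$ of least
defect. For each pair of image points, choose a coordinate that realizes their
distance. List the chosen coordinates, except the last coordinate of
$\R^Y\times\R$, as $x_1,\dots,x_m\in Y_p$. By padding the list, we make $m\ge1$
depend only on $k$. Put $S:=\{x_1,x_1^*,\dots,x_m,x_m^*\}$. If a weight $w$ equals
$1$ on $S$ or on $gS$, then
\begin{equation}\label{eq:same}
\delta(A_i,C_p(w))=\delta(A_i,C_p)\qquad\text{for }i\le k.
\end{equation}
The set
\[
\Lambda_p:=\{(s_y(x_1),\dots,s_y(x_m),s_y(gx_1),\dots,s_y(gx_m))\mid y\in Y_p\}
\]
is contained in $\{-12,\dots,12\}^{2m}$, so it takes only finitely many values.
Choose $q<p$ in $P$ with $q>k\vee2m$ and $\Lambda_q=\Lambda_p$.

For $(s,t)\in[0,1]^2$, define weights on $Y_p$, and likewise on $Y_q$, by
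\[
w_{s,t}:=\alpha(t)1_S\vee\beta(t)1_{gS}\vee s,\qquad
\alpha(t):=1\wedge(2-2t),\quad\beta(t):=1\wedge2t.
\]
The space $C_p(w_{s,t})$ depends continuously on $(s,t)$. We have $w_{1,t}=1$ and
$w_{s,1}=w_{s,0}\circ g^{-1}$. Thus $(s,t)\mapsto C_p(w_{s,t})$ descends to a
continuous map $D_p$ from a disc to $\GG$, with center $s=1$, boundary $s=0$, and
angular coordinate $t$.

The space $C_p(w_{0,t})$ is isometric to the cone with apex $(0,12)$ over the
convex hull of $\Lambda_p$, with the first $m$ coordinates multiplied by
$\alpha(t)$ and the next $m$ by $\beta(t)$. Indeed, the supremum metric is not
affected by zero coordinates, or by repeating a coordinate with a factor of
absolute value at most $1$. So $D_p$ and $D_q$ agree on the boundary. Let
$\Sigma_k$ be the sphere formed by these two discs.

Every $w_{s,t}$ equals $1$ on $S$ or on $gS$. Let $Z_k$ be any point of the image
of $\Sigma_k$, lying in the disc $D_{p_k}$. By \eqref{eq:same} and
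\eqref{eq:LipA}, $\delta(A,Z_k)-\delta(A,C_{p_k})\to0$ for every pointed finite
$A$. By \eqref{eq:balls} and \eqref{eq:trunc}, the same holds for the balls of
each radius. Since $p_k\to\infty$ in $P$, Lemma \ref{lem:rho0} gives
$Z_k\to X_\infty$. Thus $\Sigma_k\to X_\infty$ uniformly, and $b\circ\Sigma_k$
lies in $U$ for large $k$.

Fix such a $k$, and consider $O$, $F$, and $\Phi_p$ for the larger prime $p$. For
$s<1$, the set $\{w_{s,t}=1\}$ is nonempty and has at most $2m<p$ elements in
$Y_p/{*}$. Hence $w_{s,t}$ is not $G$-invariant. By Lemma \ref{lem:weights}, the
center of $D_p$ is the only point of the sphere that is mapped into $F$.
Therefore $\Phi_p([b\circ\Sigma_k])$ is, up to sign, the monodromy of the loop
$t\mapsto C_p(w_{s,t})$ for a fixed $s<1$ close to $1$. The image of this loop
under $u$ lifts to the path $t\mapsto24w_{s,t}$, whose endpoint is the
$g$-translate of its initial point. So the monodromy generates $G$, and
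$[b\circ\Sigma_k]\ne0$.

In particular, $b\circ\Sigma_k$ is not null-homotopic in $U$, and $\Sigma_k$ is
not null-homotopic in the neighborhood $b^{-1}(U)$ of $X_\infty$.
\end{proof}

\begin{prop}\label{prop:dense}
The points at which $\Pi$ is not $\LC^2$ are dense.
\end{prop}

\begin{proof}
Let $M$ be a finite metric space with at least three points, in which different
pairs of points have different distances. Such spaces are dense in $\Pi$. Take
$0<r<1$ so small that different values of $d_M$, including $0$, differ by more
than $7r$. A self-map of $M$ of defect at most $7r$ does not decrease distances,
so it is an isometry and hence the identity. Fix $a\in M$ and an integer
$N>\#M+\diam M+1$, and put $W:=\{X\in\Pi\mid\rho_N(X,M)<r/2\}$.

For $X\in W$, take $f:M\to X$ with $\df f<r$. For each $z\in X$, there is
$\psi:f(M)\cup\{z\}\to M$ with $\df\psi<r$, and $\psi\circ f$ is the identity.
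Hence $f$ has distortion less than $r$, and $z$ is within $r$ of $f(M)$. So there
is a surjection $c:X\to M$ of distortion at most $3r$. For any such $c$, put
$X_a:=c^{-1}(a)$.

Let $A$ be finite, and let $X'\in W$, with a surjection $c'$, satisfy
$\rho_{N+\#A}(X,X')<t/2$ for some $t\le r$. Given $j:A\to X_a$, take a map
$\varphi$ of defect less than $t$ from the union of $j(A)$ and the image of a
section of $c$ to $X'$. Any section of $c$ with values in this union, followed by
$c'\circ\varphi$, has defect at most $7r$ and so is the identity. Thus
$\varphi(j(A))\subset X'_a$. By symmetry, $|\delta(A,X_a)-\delta(A,X'_a)|\le t$.
Hence $X\mapsto X_a$ is a well-defined continuous map $W\to\Pi$.

For $Z$ in the open set $\{\diam Z<r\}\subset\Pi$, let $M[Z]$ be obtained from
$M$ by replacing $a$ with $Z$, where $d(z,x):=d_M(a,x)$ for $z\in Z$ and
$x\in M\setminus\{a\}$. Then $M[Z]\in W$ by \eqref{eq:LipX}, and $M[Z]_a=Z$.
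Corollary \ref{cor:basic}(2) gives
$|\delta(A,M[Z])-\delta(A,M[Z'])|\le2\rho_{\#A}(Z,Z')$, so $Z\mapsto M[Z]$ is
continuous. It follows that if $\Pi$ is $\LC^2$ at $M[Z]$, then it is $\LC^2$ at
$Z$. By Theorem \ref{thm:spheres} and scaling, $\Pi$ is not $\LC^2$ at
$M[\lambda C_\infty]$ for $0<24\lambda<r$. These points tend to $M$ as
$\lambda\to0$.
\end{proof}

\begin{proof}[Proof of Main Theorem \ref{mthm:main}]
Statement (1) is Proposition \ref{prop:Lip}. Proposition \ref{prop:contract} and
Theorem \ref{thm:LC1} give (2). Proposition \ref{prop:dense} gives (3).
\end{proof}

\section{Density with respect to the metric $\rho_0$}\label{sec:density}

A non-proper space may have no finite nets in its balls. In this section, we
build graphs on the fibers of finitely many distance functions instead.

\begin{lem}\label{lem:graph}
Let $(X,x_0)$ be a pointed geodesic space, and let $A\subset X$ be a finite set
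containing $x_0$. Let $L\ge1\vee\diam A$ and $0<\theta<1/2$. There is a pointed
finite connected metric graph $(\Gamma,o)$ such that, for each $0<r\le L-1$, there
are pointed maps
\[
B(o,r)\to B(x_0,r)\quad\text{and}\quad A\cap B(x_0,r)\to B(o,r)
\]
of defect at most $5\theta$.
\end{lem}

\begin{proof}
Put $\ep:=\theta/(L+2)\le\theta/3$, and consider the $1$-Lipschitz map
\[
\varphi:=(d_X(a,\cdot)\wedge L)_{a\in A}:X\to([0,L]^A,\|\cdot\|_\infty).
\]
Partition $[0,L]^A$ into finitely many sets of diameter at most $\ep^2$. The
vertices of $\Gamma$ are the nonempty preimages of these sets. Two different
vertices are joined by an edge of length $\ep$ if they contain points at distance
at most $\ep$. Let $q(x)$ be the vertex containing $x$, and put $o:=q(x_0)$.
Subdividing geodesics, we see that $\Gamma$ is connected and that
\begin{equation}\label{eq:upper}
d_\Gamma(q(x),q(x'))\le d_X(x,x')+\ep.
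\end{equation}
If $q(x)$ and $q(x')$ are joined by $k$ edges, then
$\|\varphi(x)-\varphi(x')\|_\infty\le k\ep+(k+1)\ep^2$. The left-hand side is also
at most $L$. Hence
$d_\Gamma(q(x),q(x'))\ge\|\varphi(x)-\varphi(x')\|_\infty-L\ep-\ep^2$, and in
particular
\begin{equation}\label{eq:lower}
d_\Gamma(q(a),q(x))\ge(d_X(a,x)\wedge L)-\theta\qquad(a\in A,\ x\in X).
\end{equation}

For $v\in B(o,r)$, choose $x\in X$ with $d_\Gamma(v,q(x))\le\ep/2$, taking $x=x_0$
if $v=o$. By \eqref{eq:lower}, $d_X(x_0,x)\wedge L\le r+2\theta<L$. So we can
move $x$ into $B(x_0,r)$ by at most $2\theta$ along a geodesic to $x_0$. By
\eqref{eq:upper}, the resulting map has defect at most $2\ep+4\theta\le5\theta$.

For $a\in A\cap B(x_0,r)$, inequality \eqref{eq:upper} allows us to move $q(a)$
into $B(o,r)$ by at most $\ep$. By \eqref{eq:lower} and $\diam A\le L$, the
resulting map has defect at most $\theta+2\ep\le5\theta$.
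\end{proof}

\begin{proof}[Proof of Main Theorem \ref{mthm:pointed}]
Let $(X,x_0)\in\cG_0$. For each rational $r>0$, take a sequence of maps into
$B(x_0,r)$ with defects tending to the infimum, from each member of a countable
dense family of pointed finite spaces. Exhaust the union of all the images by
finite sets $x_0\in A_1\subset A_2\subset\cdots$. By \eqref{eq:LipA},
\[
\delta(E,A_k\cap B(x_0,r))\to\delta(E,B(x_0,r))
\]
for every pointed finite space $E$ and every rational $r>0$. Apply Lemma
\ref{lem:graph} to $A_k$, with $L_k\to\infty$ and $\theta_k\to0$, to obtain graphs
$(\Gamma_k,o_k)$. For large $k$,
\[
\delta(E,B(x_0,r))-5\theta_k\le\delta(E,B(o_k,r))
\le\delta(E,A_k\cap B(x_0,r))+5\theta_k.
\]
By Lemma \ref{lem:rho0}, $(\Gamma_k,o_k)$ $\rho_0$-converges to $(X,x_0)$. Finite
connected metric graphs are compact geodesic spaces, so Theorem \ref{thm:NS}
gives the rest of (1). Statement (2) is contained in Theorem \ref{thm:spheres}.
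\end{proof}

The segments of Section \ref{sec:LC1} do not preserve the class of geodesic
spaces, and we leave the following open.

\begin{ques}
Is $\GG$ an $\LC^1$ space?
\end{ques}

\begin{thebibliography}{9}

\bibitem{AB} S. M. Ageev and S. A. Bogatyi,
\emph{The Banach-Mazur compactum is not homeomorphic to the Hilbert cube},
Russian Math. Surveys \textbf{53} (1998).

\bibitem{BBI} D. Burago, Yu. Burago, and S. Ivanov,
\emph{A course in metric geometry}, Graduate Studies in Mathematics, vol. 33,
American Mathematical Society, 2001.

\bibitem{G} M. Gromov,
\emph{Metric structures for Riemannian and non-Riemannian spaces},
Modern Birkh\"auser Classics, Birkh\"auser, 2007.

\bibitem{I} Y. Ishiki,
\emph{The topology of Gromov--Hausdorff space}, arXiv:2609.09639 (2026).

\bibitem{KNS} D. Kazukawa, H. Nakajima, and T. Shioya,
\emph{Topological aspects of the space of metric measure spaces},
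arXiv:2304.06878 (2023).

\bibitem{NS} H. Nakajima and T. Shioya,
\emph{A natural compactification of the Gromov-Hausdorff space},
arXiv preprint, September 2021. Statement numbers refer to this version.

\bibitem{S} T. Shioya,
\emph{Metric measure geometry}, IRMA Lectures in Mathematics and Theoretical
Physics, vol. 25, European Mathematical Society, 2016.

\end{thebibliography}

\end{document}
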